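\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\sph{\mathbb{S}^{d-1}}
\def\g{{\gamma}}
\def\k{{\kappa}}
\def\s{{\sigma}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CH{{\mathcal H}}
\def\CL{{\mathcal L}}
\def\BB{{\mathbb B}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\wt{\widetilde}

\begin{document}

\title[Optimal constants in the uncertainty principle]
{Optimal constants in the uncertainty principle on weighted spheres and balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{uncertainty principle, optimal constant, unit sphere, Dunkl operator, ball}
\subjclass[2020]{42B10, 42C10, 33C52}

\begin{abstract}
We determine the optimal constant in Xu's uncertainty principle for invariant functions of zero mean on the
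weighted sphere $\sph$, for every reflection group and every nonnegative multiplicity. In general it is given by
the lowest eigenvalue of an explicit Jacobi matrix. On the unweighted sphere with $d\ge3$ it equals $(d-1)^2/8$
if and only if $d\le5$. For functions that need not be invariant, with the spherical Dunkl gradient in place
of the spherical gradient, the optimal constant is shown to be $(d-1)^2/8$ for all weights when $d=3$, and for
all weights of degree above an explicit threshold when $d\ge4$. We also prove a sharp inequality, valid for all
weights and dimensions, that requires neither invariance nor zero mean, and we find the optimal constants for
invariant functions on the unit ball.
\end{abstract}

\maketitle

\section{Introduction}

For a function of unit norm in $L^2(\RR^n)$, Heisenberg's inequality reads
$$
  \inf_{a\in\RR^n}\int_{\RR^n}\|x-a\|^2|f(x)|^2dx\int_{\RR^n}\|\nabla f(x)\|^2dx\ge\frac{n^2}{4},
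$$
and Gaussians show that the constant cannot be increased; see \cite{FS}. Dai and Xu \cite{DaiX} found a
counterpart on the unit sphere $\sph$ for functions of zero mean, and Xu \cite{Xu} extended it to the probability
measure $dm=c_\k h_\k^2\,d\s$, where
$$
   h_\k(x)=\prod_{v\in R_+}|\la x,v\ra|^{\k_v},\qquad \k_v\ge0,
$$
is invariant under a finite reflection group $G$ with positive roots $R_+$. Put
$$
   \g_\k=\sum_{v\in R_+}\k_v,\qquad N=d-1+2\g_\k,
$$
so that $N=2\lambda_\k+1$ in the notation of \cite{Xu}. The main result of that paper, Theorem 4.1, says that
every $G$-invariant $f$ of unit norm and zero mean satisfies
\begin{equation}\label{eq:Xu}
  \min_{1\le i\le d}\int_{\sph}(1-x_i)f^2\,dm\int_{\sph}\|\nabla_0f\|^2dm\ge C,
\end{equation}
where $\nabla_0$ is the spherical gradient and
$$
  C=(N-1)\Bigl(1-\frac{2\sqrt{N-1}}{\sqrt{N^2+4(N-1)}}\Bigr)=N-2\sqrt N+O(1).
$$
Xu points out that the proof depends on invariance, and that the optimal constant is unknown even when $\k=0$.
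Feng \cite{Feng} removed the invariance. He proved that
\begin{equation}\label{eq:Feng}
  \min_{e\in\sph}\int_{\sph}(1-\la x,e\ra)f^2\,dm\int_{\sph}\|\nabla_{h,0}f\|^2dm\ge C
\end{equation}
for all $f$ of unit norm and zero mean, with an unspecified $C>0$ depending on $d$ and $\k$, and that the same is
true with $(-\Delta_{h,0})^{1/2}$ in place of $\nabla_{h,0}$. Here $\nabla_{h,0}$ and $\Delta_{h,0}$ are the
spherical parts of the Dunkl gradient and Laplacian, and $\nabla_{h,0}=\nabla_0$ on invariant functions.

The aim of this paper is to find the optimal constants. For \eqref{eq:Xu} we do so for all $d$, $G$ and $\k$
(Theorem \ref{thm:inv}). If $G$ fixes a coordinate vector, the optimal constant is a function $\beta(N)$ of $N$
alone, defined through an explicit Jacobi matrix, and we show in Theorem \ref{thm:beta} that
\begin{gather*}
  \beta(N)=\frac{N^2}{8}\quad(2\le N\le4),\qquad \beta(N)<\frac{N^2}8\quad(N>4),\\
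  N-2\le\beta(N)<N-2+\frac8{N+2}\quad(N\ge22).
\end{gather*}
In particular, the optimal constants in the inequality of Dai and Xu on $\mathbb S^2$, $\mathbb S^3$ and
$\mathbb S^4$ are $1/2$, $9/8$ and $2$. Since $1-\la x,e\ra=\frac12\|x-e\|^2$, these are the values $(d-1)^2/8$
predicted by Heisenberg's inequality on the tangent space. The prediction is false on every unweighted sphere of
higher dimension.

Without invariance the answer is different, as the constant no longer grows with $\k$. For $d\ge3$ the optimal
constant in \eqref{eq:Feng} is at most $(d-1)^2/8$, and Theorem \ref{thm:all} shows that it equals $(d-1)^2/8$ in
each of the cases
\begin{equation}\label{eq:range}
   d=3;\qquad N\le 4;\qquad 16\g_\k\ge\max\{7(d-1),(d-5)^2\}.
\end{equation}
For $\k\ne0$ outside \eqref{eq:range} we obtain only two-sided estimates. They are asymptotically exact as
$N\to\infty$, uniformly in $d$ and $G$, and they show that the threshold $(d-5)^2$ is sharp up to $O(1/d)$. We also
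prove, for all $d$, $G$, $\k$ and all $f$ of unit norm, the sharp inequality
\begin{equation}\label{eq:RV}
  (1-\tau^2)\int_{\sph}\|\nabla_{h,0}f\|^2dm\ge\frac{(d-1)^2}{4}\,\tau^2,\qquad
  \tau=\Bigl\|\int_{\sph}xf^2\,dm\Bigr\|.
\end{equation}
For $\k=0$ this is the known inequality of Narcowich and Ward \cite{NW}, R\"osler and Voit \cite{RV}, and Goh and
Goodman \cite{GG}. Thus the weight has no effect on its constant.

As in \cite{DaiX}, we pass from a function to the norms of its harmonic components. There this is done with an
explicit basis, which is not available for a general group. Our substitute is a bound for multiplication by $x$
between consecutive spaces of $h$-harmonics, Proposition \ref{prop:key}. The upper bounds of the form $n^2/8$ come
from the familiar device of concentrating at a point; compare \cite{DaiX,RV}.

Section 2 collects the background. Section 3 derives one inequality from which all our explicit lower bounds
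follow. The sphere is treated in Section 4 and the ball in Section 5.

\section{Preliminary}

All functions are real valued, $d\ge2$, and $G$ may be trivial. We write $\|\cdot\|$ for the Euclidean norm, and
$\la\cdot,\cdot\ra_\k$, $\|\cdot\|_\k$ for the inner product and norm of $L^2(dm)$, for scalar and vector valued
functions alike.

\subsection{Dunkl operators and $h$-harmonics}
Let $\s_vf$ be the composition of $f$ with the reflection along $v$, and let $E_vf=(f-\s_vf)/\la x,v\ra$. The
Dunkl gradient \cite{Dunkl} and its spherical part \cite{Xu} are
$$
 \nabla_h=(\CD_1,\dots,\CD_d)=\nabla+\sum_{v\in R_+}\k_v\,v\,E_v,\qquad
 \nabla_{h,0}=\nabla_0+\sum_{v\in R_+}\k_v\,v\,E_v .
$$
Let $S=\sum_{v\in R_+}\k_v(I-\s_v)$, a self-adjoint operator with $0\le S\le2\g_\k$. By Euler's identity, a
homogeneous polynomial $Y$ of degree $k$ satisfies
\begin{equation}\label{eq:euler}
   \nabla_{h,0}Y=\nabla_hY-kxY,\qquad \la x,\nabla_hY\ra=kY+SY\qquad\text{on }\sph .
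\end{equation}

Let $\CH_k$ be the space of homogeneous polynomials of degree $k$ annihilated by $\sum_i\CD_i^2$. We use the
following facts from \cite[Chapter 7]{DX}. The spaces $\CH_k$ are stable under $G$, and $L^2(dm)$ is their
orthogonal sum. On $\CH_k$ the operator $-\Delta_{h,0}$ has the eigenvalue
$$
   \Lambda_k=k(k+N-1).
$$
If $Y\in\CH_k$ and $k\ge1$, then
\begin{equation}\label{eq:xY}
   \CD_iY\in\CH_{k-1},\qquad x_iY-\frac{\|x\|^2}{2k+N-1}\,\CD_iY\in\CH_{k+1}.
\end{equation}
We denote the component of $f$ in $\CH_k$ by $f_k$.

\subsection{The Sobolev space}
Let $W_2^1$ consist of those $f\in L^2(dm)$ for which
$$
   \CL(f):=\|(-\Delta_{h,0})^{1/2}f\|_\k^2=\sum_{k\ge1}\Lambda_k\|f_k\|_\k^2
$$
is finite. Dai and Feng \cite{DF} (see also \cite[Theorem 2.1]{Feng}) proved that
\begin{equation}\label{eq:DF}
  \CL(f)=\|\nabla_0f\|_\k^2+\frac12\sum_{v\in R_+}\k_v\|v\|^2\|E_vf\|_\k^2,\qquad f\in C^1(\sph).
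\end{equation}
Hence $\nabla_0$ and $\nabla_{h,0}$ extend by continuity to $W_2^1$. For $f\in W_2^1$ of unit norm we set
\begin{gather*}
  \CE(f)=\|\nabla_{h,0}f\|_\k^2,\qquad s(f)=\la Sf,f\ra_\k,\qquad \tau(f)=\Bigl\|\int_{\sph}xf^2dm\Bigr\|\in[0,1),\\
  r=1-\tau=\min_{e\in\sph}\int_{\sph}(1-\la x,e\ra)f^2dm,\qquad T=\frac{\tau^2}{1-\tau^2},
\end{gather*}
and we omit the argument $f$ when it is clear. Such an $f$ is called \emph{admissible} if $\int f\,dm=0$. The left
side of \eqref{eq:Feng} is $r\CE$. If $f$ is invariant, then $s=0$ and $\CE=\|\nabla_0f\|_\k^2$.

\begin{lem}\label{lem:abs}
If $f\in W_2^1$ has unit norm, then $|f|\in W_2^1$, $\CL(|f|)\le\CL(f)$ and
$$
   s(|f|)\le\g_\k-|s(f)-\g_\k|\le\min\{\g_\k,s(f)\}.
$$
\end{lem}

\begin{proof}
Let $p_j=f_0+\dots+f_j$ and $u_j=(p_j^2+1/j)^{1/2}$. By \eqref{eq:DF}, $\CL(u_j)\le\CL(p_j)\le\CL(f)$. Since
$u_j\to|f|$ in $L^2(dm)$, Fatou's lemma for the series defining $\CL$ gives $\CL(|f|)\le\CL(f)$. The last claim
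follows from $\g_\k-s(f)=\sum_v\k_v\la\s_vf,f\ra_\k$ and $|\la\s_vf,f\ra_\k|\le\la\s_v|f|,|f|\ra_\k$.
\end{proof}

\section{Relations between consecutive $h$-harmonic components}

By \eqref{eq:xY}, multiplication by $x_i$ on spherical polynomials splits as $X_i^++X_i^-$, where $X_i^\pm$ maps
$\CH_k$ into $\CH_{k\pm1}$. The operators $X_i^+$ and $X_i^-$ are adjoint to each other. We have $X_i^-=0$ on
$\CH_0$ and $X_i^-=\CD_i/(2k+N-1)$ on $\CH_k$ for $k\ge1$. Write $X^\pm=(X_1^\pm,\dots,X_d^\pm)$ and
$$
  a_k=\|f_k\|_\k,\qquad A_k=\|X^+f_k\|_\k,\qquad B_k=\|X^-f_k\|_\k .
$$
Finally, let $s_k=\la Sf_k,f_k\ra_\k/a_k^2\ge0$, with $s_k=0$ if $a_k=0$.

\begin{lem}\label{lem:AB}
Let $f\in W_2^1$ have unit norm. Then $A_0=a_0$, $B_0=0$ and
\begin{equation}\label{eq:AB}
  A_k^2=\frac{k+N-1-s_k}{2k+N-1}\,a_k^2,\qquad B_k^2=\frac{k+s_k}{2k+N-1}\,a_k^2,\qquad k\ge1.
\end{equation}
Moreover,
\begin{align}
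  s&=\sum_{k\ge0}\bigl[(k+N-1)B_k^2-kA_k^2\bigr],\label{eq:s}\\
  \CE&=\sum_{k\ge0}\bigl[k^2A_k^2+(k+N-1)^2B_k^2\bigr]=\CL+(N-1)s.\label{eq:E}
\end{align}
\end{lem}

\begin{proof}
Since $\|x\|=1$, we have $A_k^2+B_k^2=a_k^2$. Also $B_k^2=\la X^-f_k,xf_k\ra_\k$, which is evaluated by the second
identity in \eqref{eq:euler}. This gives \eqref{eq:AB}, and \eqref{eq:s} follows because $S$ preserves each $\CH_k$.
The first identity in \eqref{eq:euler} gives
$$
  \nabla_{h,0}f_k=(k+N-1)X^-f_k-kX^+f_k .
$$
The fields $X^\pm f_k$ are mutually orthogonal, since the only pairs of equal degree satisfy
$\la X^+f_k,X^-f_{k+2}\ra_\k=\la xf_k,xf_{k+2}\ra_\k=0$. This proves the first equality in \eqref{eq:E}. The second
follows from \eqref{eq:s} and $A_k^2+B_k^2=a_k^2$.
\end{proof}

The identity $\CE=\CL+(N-1)s$ is also used in \cite{Feng}. With Lemma \ref{lem:abs} it gives
\begin{equation}\label{eq:abs}
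  \CE(f)-\CE(|f|)\ge(N-1)\bigl(s(f)-s(|f|)\bigr)\ge0 .
\end{equation}

\begin{prop}\label{prop:key}
If $p\in\CH_k$ and $q\in\CH_{k+1}$, then
$$
  \Bigl\|\int_{\sph}x\,pq\,dm\Bigr\|\le\|X^+p\|_\k\,\|X^-q\|_\k .
$$
Consequently, $\tau\le2\sum_{k\ge0}A_kB_{k+1}$.
\end{prop}

\begin{proof}
Separating degrees in $x_ix_j=x_jx_i$ and $\sum_ix_i^2=1$, we get
\begin{gather*}
  X_i^+X_j^+=X_j^+X_i^+,\qquad X_i^-X_j^+-X_j^-X_i^+=X_j^+X_i^--X_i^+X_j^-,\\
  \sum_iX_i^+X_i^+=0,\qquad\sum_i(X_i^-X_i^++X_i^+X_i^-)=I.
\end{gather*}
Put $U=X^+p$, $W=X^-q$ and
$$
   Z=\la x,U\ra W+\la x,W\ra U-\la U,W\ra x .
$$
For any three indices, $\int x_aU_bW_c\,dm=\la X_c^+X_a^-X_b^+p,q\ra_\k$. The relations above give
\begin{multline*}
  \sum_i\bigl[X_j^+X_i^-X_i^++X_i^+(X_i^-X_j^+-X_j^-X_i^+)\bigr]\\
  =X_j^+\sum_i(X_i^-X_i^++X_i^+X_i^-)-\sum_iX_i^+X_i^+X_j^-=X_j^+ .
\end{multline*}
Hence $\int Z_j\,dm=\la X_j^+p,q\ra_\k=\int x_jpq\,dm$. At each point of the sphere, $Z$ is the image of the unit
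vector $x$ under the symmetric matrix $WU^{\mathsf T}+UW^{\mathsf T}-\la U,W\ra I$, whose eigenvalues are among
$\pm\|U\|\|W\|$ and $-\la U,W\ra$. So $\|Z\|\le\|U\|\|W\|$, and the Cauchy--Schwarz inequality proves the first
claim. The second follows from $\int xf^2dm=2\sum_k\int xf_kf_{k+1}\,dm$.
\end{proof}

If $f$ has zero mean, the product $A_0B_1$ vanishes. We can then move mass from $B_k^2$ to $A_k^2$ without
decreasing any product $A_kB_{k+1}$, as one does when changing the parameters of a chain sequence
\cite[Chapter III]{Chihara}. This leads to our basic inequality.

\begin{prop}\label{prop:main}
Let $f\in W_2^1$ have unit norm. Then
\begin{equation}\label{eq:main0}
   \CE\ge\bigl(\tfrac N2-s\bigr)^2T+s^2 .
\end{equation}
Suppose in addition that $f$ has zero mean, and let $\eta_k\in[0,1]$ satisfy
\begin{equation}\label{eq:eta}
   (k+1)\eta_k\ge(k+N-1+\eta_k)\eta_{k+1},\qquad k\ge1 .
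\end{equation}
Then, with $\eta=\sum_{k\ge1}\eta_ka_k^2$,
\begin{equation}\label{eq:main}
   \CE\ge\bigl(\tfrac N2+\eta-s\bigr)^2T+(\eta-s)^2+(N-1)\eta .
\end{equation}
\end{prop}

\begin{proof}
We prove both inequalities together, taking all $\eta_k=0$ for \eqref{eq:main0}. Let $\wt A_0=A_0$, $\wt B_0=0$,
and define $\wt A_k,\wt B_k\ge0$ for $k\ge1$ by
$$
  \wt A_k^2=A_k^2+\frac{\eta_ka_k^2}{2k+N-1},\qquad \wt B_k^2=B_k^2-\frac{\eta_ka_k^2}{2k+N-1};
$$
this is possible by \eqref{eq:AB}, as $\eta_k\le1$. We claim that $\wt A_k\wt B_{k+1}\ge A_kB_{k+1}$. For $k=0$
this holds because $A_0=0$ or $\eta_1=0$. For $k\ge1$ it suffices, by \eqref{eq:AB}, that
$$
  (k+1+s_{k+1})\eta_k\ge(k+N-1-s_k+\eta_k)\eta_{k+1},
$$
which follows from \eqref{eq:eta} and $s_k,s_{k+1}\ge0$. By Proposition \ref{prop:key},
$$
   \tau\le\wt\tau:=2\sum_{k\ge0}\wt A_k\wt B_{k+1},\qquad\text{and}\qquad
   \sum_{k\ge0}(\wt A_k\pm\wt B_{k+1})^2=1\pm\wt\tau .
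$$

Let $c_k=k+N/2$ and
$$
  D=\sum_{k\ge0}c_k(\wt A_k^2-\wt B_{k+1}^2),\qquad F=\sum_{k\ge0}c_k^2(\wt A_k^2+\wt B_{k+1}^2).
$$
Both series converge absolutely since $f\in W_2^1$. The Cauchy--Schwarz inequality gives the two bounds
$$
   D^2\le(1\mp\wt\tau)\sum_{k\ge0}c_k^2(\wt A_k\pm\wt B_{k+1})^2 .
$$
Multiplying them by $(1\pm\wt\tau)/2$ and adding, we obtain $D^2\le(1-\wt\tau^2)F\le(1-\tau^2)F$. That is,
$F-D^2\ge D^2T$.

It remains to compute $D$ and $F$. Put $\ell=\eta-s$. By \eqref{eq:s} and \eqref{eq:E},
$$
  \sum_{k}\bigl[k\wt A_k^2-(k+N-1)\wt B_k^2\bigr]=\ell,\qquad
  \sum_{k}\bigl[k^2\wt A_k^2+(k+N-1)^2\wt B_k^2\bigr]=\CE-(N-1)\eta .
$$
Since $c_{k-1}=(k+N-1)-N/2$, it follows that $D=N/2+\ell$ and $F=\CE-(N-1)\eta+N\ell+N^2/4$. Thus
$F-D^2=\CE-(N-1)\eta-\ell^2$, and the proof is complete.
\end{proof}

We use two sequences that satisfy \eqref{eq:eta}. The first is $(1,0,0,\dots)$, for which $\eta=a_1^2$. The second,
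available when $N\le4$, is $\eta_k=N/\Lambda_k$. Indeed, for this choice
$$
  (k+1)\eta_k-(k+N-1+\eta_k)\eta_{k+1}=\frac{N(4-N)\,k(k+N)}{\Lambda_k\Lambda_{k+1}}\ge0,
$$
and the Cauchy--Schwarz inequality and \eqref{eq:E} give, for admissible $f$,
\begin{equation}\label{eq:etalow}
   \eta=N\sum_{k\ge1}\frac{a_k^2}{\Lambda_k}\ge\frac N\CL\ge\frac N\CE .
\end{equation}
We also record two elementary facts:
\begin{gather}
   rT=\frac{\tau^2}{1+\tau}=\frac12-\frac{3r}4+\frac{r^2}{4(1+\tau)}\ge\frac12-\frac{3r}4,\label{eq:rT}\\
   \min_{y\in\RR}\bigl[y^2T+(c-y)^2\bigr]=c^2\tau^2,\quad\text{attained at }y=c(1-\tau^2).\label{eq:quad}
\end{gather}

\section{Uncertainty principles on the weighted sphere}

Let $V$ be the subspace of vectors fixed by $G$. If $y\in V$ is a unit vector, then $h_\k$ does not depend on the
coordinate $t=\la x,y\ra$. By homogeneity, the distribution of $t$ under $m$ is therefore proportional to
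\begin{equation}\label{eq:zonal}
    (1-t^2)^{N/2-1}dt,\qquad -1<t<1 .
\end{equation}
We begin with the test functions.

\begin{lem}\label{lem:test}
Let $\nu=d-1$. There is a sequence of smooth functions of unit norm along which $\tau\to1$ and
$\limsup r\CE\le\nu^2/8$. If $\nu\ge2$, they can be chosen to have zero mean. If $V\ne\{0\}$, the same statements
hold for invariant functions with $\nu=N$.
\end{lem}

\begin{proof}
For an even function $g$ on $\RR$ put
$$
  I(g)=\int_0^\infty g(t)t^{\nu-1}dt,\qquad H(g)=\frac{I(t^2g^2)\,I(g'^2)}{I(g^2)^2}.
$$
Then $H(e^{-t^2/2})=\nu^2/4$, so by truncation there are even $g\in C_c^\infty(\RR)$ with $H(g)$ arbitrarily close
to $\nu^2/4$. If $\nu\ge2$ we can also require $I(g)=0$. To see this, let $0\le\chi\le1$ be smooth, even, equal to
$1$ on $[-1,1]$ and supported in $[-2,2]$, and put $\psi_R(t)=\chi(t/R)/(1+t^2)$. As $R\to\infty$, we have
$I(\psi_R)\to\infty$ and $I\bigl((1+t^2)\psi_R^2+\psi_R'^2\bigr)=O(I(\psi_R))$. Hence subtracting
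$I(g)\psi_R/I(\psi_R)$ from $g$ changes $H(g)$ by $o(1)$.

For $\nu=d-1$, take $y\in\sph$ on no reflecting hyperplane and let $w=h_\k^{-2}$. For the invariant case, take a
unit vector $y\in V$ and let $w=1$. With $\theta=\arccos\la x,y\ra$ and small $\varepsilon>0$, let $f$ be the
normalization of
$$
    g(\theta/\varepsilon)\,(\theta/\sin\theta)^{\nu-1}\,w(x).
$$
In polar coordinates about $y$, using \eqref{eq:zonal} in the invariant case, $\int f\,dm$ is a multiple of $I(g)$,
and as $\varepsilon\to0$,
$$
  \int_{\sph}(1-\cos\theta)f^2dm\sim\frac{\varepsilon^2I(t^2g^2)}{2I(g^2)},\qquad
  \|\nabla_0f\|_\k^2\sim\frac{I(g'^2)}{\varepsilon^2I(g^2)} .
$$
The norms $\|E_vf\|_\k$ stay bounded in the first case and vanish in the second. Hence $\tau\to1$ and
$\limsup r\CE\le H(g)/2$. A diagonal sequence has the required properties.
\end{proof}

\subsection{An inequality without side conditions}

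\begin{thm}\label{thm:RV}
For all $d\ge2$, $G$ and $\k$, the inequality \eqref{eq:RV} holds for every $f\in W_2^1$ of unit norm, and the
constant $(d-1)^2/4$ is optimal.
\end{thm}

\begin{proof}
We have $\tau(|f|)=\tau(f)$, and $N/2-s(|f|)\ge(d-1)/2$ by Lemma \ref{lem:abs}. By \eqref{eq:abs} and
\eqref{eq:main0}, $\CE(f)\ge\CE(|f|)\ge(d-1)^2T/4$. Optimality follows from Lemma \ref{lem:test}.
\end{proof}

Combining this with the spectral gap, in the manner of \cite{DaiX,Xu}, already gives an explicit constant in
\eqref{eq:Feng} for all weights. Indeed, an admissible $f$ has $\CE\ge\CL\ge N$, so
\begin{equation}\label{eq:explicit}
  r\CE\ge\max\Bigl\{N(1-\tau),\frac{(d-1)^2\tau^2}{4(1+\tau)}\Bigr\}
  \ge N\Bigl(1-\frac{2\sqrt N}{\sqrt{(d-1)^2+4N}}\Bigr).
\end{equation}
The last expression is the value at which the decreasing and the increasing term meet. Since
$\CE\le(1+2\g_\k)\CL$ for admissible $f$ by \eqref{eq:E}, this also gives an explicit constant in Feng's inequality
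for $(-\Delta_{h,0})^{1/2}$. For optimal constants we need the next two lemmas.

\begin{lem}\label{lem:small}
Let $f$ be admissible with $\tau\le3/5$. Then $r\CE\ge N^2/28$ if $4\le N\le22$, and $r\CE\ge N-2$ if $N\ge22$.
\end{lem}

\begin{proof}
Put $\delta=\CE-N$, $w=1-a_1^2$ and $u=w+s\ge0$. Inequality \eqref{eq:main} with $\eta=a_1^2$ reads
$$
  \delta\ge\tfrac14(N+2-2u)^2T+u^2-2u-(N-1)w .
$$
On the other hand, \eqref{eq:E}, $\Lambda_2-\Lambda_1=N+2$ and $N\ge4$ give
$$
  \delta\ge(N+2)w+(N-1)s\ge(N-1)w+3u .
$$
Adding the two, we obtain
\begin{equation}\label{eq:delta}
   8\delta\ge(N+2-2u)^2T+4u^2+4u .
\end{equation}
By \eqref{eq:quad}, $8\delta\ge(N+2)^2\tau^2$. As $r\ge2/5$,
$$
  r\CE\ge N-N\tau+\frac{(N+2)^2\tau^2}{20}\ge N^2\Bigl(\frac1N-\frac5{(N+2)^2}\Bigr).
$$
The last bracket decreases in $N$, because $(N+2)^3>10N^2$, and it exceeds $1/28$ at $N=22$. This proves the first
claim.

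Now let $N\ge22$, and put $q=(N+3)\tau^2-1$ and $q_+=\max\{q,0\}$. By \eqref{eq:delta},
$$
  8(1-\tau^2)\delta\ge(N+2)^2\tau^2+4u^2-4uq\ge(N+2)^2\tau^2-q_+^2 .
$$
Therefore
$$
  8(1+\tau)(r\CE-N+2)=8(1-\tau^2)\delta-8(1+\tau)(N\tau-2)\ge\bigl((N-2)\tau-4\bigr)^2-q_+^2 .
$$
It suffices to show that $q\le(N-2)\tau-4$ for $(N+3)^{-1/2}\le\tau\le3/5$. Since $q$ is convex in $\tau$, only the
endpoints need checking. There the inequality reads $4\sqrt{N+3}\le N-2$ and $9N+2\le15N-130$, and both hold for
$N\ge22$.
\end{proof}

\begin{lem}\label{lem:large}
If $f\in W_2^1$ has unit norm and $\tau\ge3/5$, then
$$
    r\CE\ge\min\bigl\{(d-1)^2/8,\;N^2/28\bigr\}.
$$
\end{lem}

\begin{proof}
Let $Q(y)=y^2T+(N/2-y)^2$. By \eqref{eq:abs}, \eqref{eq:main0} and Lemma \ref{lem:abs}, we have $\CE\ge Q(y)$ with
$y=N/2-s(|f|)\ge(d-1)/2$. If $3/5\le\tau\le7/10$, then $\tau^2(1-\tau)\ge18/125>1/7$, and \eqref{eq:quad} gives
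$r\CE\ge N^2/28$.

If $\tau>7/10$, then $Q$ has its minimum at $N(1-\tau^2)/2<N/\sqrt{14}$. Hence $Q(y)\ge Q(z)$ for
$z=\min\{y,N/\sqrt{14}\}$. Moreover $(N/2-z)^2\ge(\sqrt{14}/2-1)^2z^2\ge\frac34z^2$. By \eqref{eq:rT},
$r\CE\ge z^2(rT+\frac34r)\ge z^2/2$, which is the assertion.
\end{proof}

\subsection{The optimal constant for invariant functions}
For $N\ge1$ and $k\ge1$ let
$$
   b_k=\sqrt{\frac{(k+1)(k+N-1)}{(2k+N-1)(2k+N+1)}} .
$$
Denote by $z_N(t)$ the lowest eigenvalue of the Jacobi matrix with diagonal $\Lambda_1,\Lambda_2,\dots$ and
off-diagonal $-tb_1,-tb_2,\dots$. The spectrum is discrete, since $b_k\le1$ and $\Lambda_k\to\infty$. By truncation,
$z_N(t)$ is the monotone limit of the smallest zeros of the polynomials
$$
  P_0=1,\qquad P_1(z)=\Lambda_1-z,\qquad P_{k+1}(z)=(\Lambda_{k+1}-z)P_k(z)-t^2b_k^2P_{k-1}(z).
$$
For $0\le\rho\le1$ define
\begin{equation}\label{eq:beta}
   \beta(N,\rho)=\inf_{t>0}\frac{\bigl(t+z_N(\rho t)\bigr)^2}{4t},\qquad\beta(N)=\beta(N,1).
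\end{equation}

\begin{thm}\label{thm:inv}
Let $d\ge2$ and $e\in\sph$, and let $\rho(e)$ be the length of the orthogonal projection of $e$ on $V$. The infimum
of
$$
   \int_{\sph}(1-\la x,e\ra)f^2dm\;\|\nabla_0f\|_\k^2
$$
over all admissible $G$-invariant functions equals
\begin{enumerate}[\rm(i)]
\item $\beta(N,\rho(e))$ if $V\ne\{0\}$;
\item $d_2(d_2+N-1)$ if $V=\{0\}$, where $2=d_1\le d_2\le\dots\le d_d$ are the degrees of the basic invariants of $G$.
\end{enumerate}
Hence the optimal constant in \eqref{eq:Xu} is $\beta(N,\max_i\rho(e_i))$ in case {\rm(i)}, where $e_i$ are the
coordinate vectors, and $d_2(d_2+N-1)$ in case {\rm(ii)}. If the minimum is taken over all $e\in\sph$, the constant
in case {\rm(i)} is $\beta(N)$.
\end{thm}

\begin{proof}
For invariant $f$, every $f_k$ is invariant and $\int xf^2dm\in V$.

(i) Write $\rho=\rho(e)$. For a real sequence $a=(a_k)_{k\ge1}$ with $\sum a_k^2=1$, put
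$$
   R(a)=1-2\rho\sum_{k\ge1}b_ka_ka_{k+1},\qquad L(a)=\sum_{k\ge1}\Lambda_ka_k^2 .
$$
If $f$ is admissible and invariant, then all $s_k$ vanish, so $A_kB_{k+1}=b_ka_ka_{k+1}$ for $k\ge1$ by
\eqref{eq:AB}. By Proposition \ref{prop:key} and \eqref{eq:E}, the product in the theorem is at least $R(a)L(a)$.

Conversely, write the projection of $e$ as $\rho y$ with a unit vector $y\in V$. Let $p_k$ be the orthonormal
Gegenbauer polynomials for the normalized weight \eqref{eq:zonal}. For finitely supported $a$, the function
$f=\sum_{k\ge1}a_kp_k(\la x,y\ra)$ is admissible and invariant. The three-term relation and the differential
equation of the $p_k$ show that its two factors are exactly $R(a)$ and $L(a)$. So the required infimum is
$\inf_aR(a)L(a)$. Now $RL=\inf_{t>0}(L+tR)^2/(4t)$ and $\inf_a(L+tR)=t+z_N(\rho t)>0$, and interchanging the infima
gives \eqref{eq:beta}. Since one may take $a_k\ge0$, the infimum does not increase with $\rho$.

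(ii) The first factor equals $1$. The infimum is therefore $\Lambda_k$, where $k\ge1$ is the least degree of a
nonzero invariant $h$-harmonic. The space of homogeneous polynomials of degree $k$ is the direct sum of the
$G$-stable spaces $\|x\|^{2j}\CH_{k-2j}$. By Chevalley's theorem \cite[Chapter 3]{Hum}, the invariant $h$-harmonics
thus have the Poincar\'e series $(1-t^2)\prod_{i=1}^d(1-t^{d_i})^{-1}$. Hence $k=d_2$.
\end{proof}

\begin{thm}\label{thm:beta}
The function $\beta$ has the following properties.
\begin{enumerate}[\rm(i)]
\item $\beta(N)=N^2/8$ for $2\le N\le4$.
\item $\beta(N)<N^2/8$ for $N>4$.
\item $\beta(N)<N-2+8/(N+2)$ for all $N\ge1$, and $\beta(N)\ge N-2$ for $N\ge22$.
\end{enumerate}
\end{thm}

\begin{proof}
Every $N\ge1$ arises from a weight with $V\ne\{0\}$, for instance $h_\k=|x_2|^{(N-1)/2}$ with $d=2$. For such a
weight, $\beta(N)$ is the infimum of $r\CE$ over admissible invariant functions, and these have $s=0$.

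(i) The upper bound is in Lemma \ref{lem:test}. Suppose that $f$ is admissible, $s=0$ and $r\CE<N^2/8$. Take
$\eta_k=N/\Lambda_k$. By \eqref{eq:etalow}, $\eta>8r/N\ge Nr/2$. Since $rT=(1-r)^2/(2-r)$, \eqref{eq:main} gives
$$
  r\CE\ge\frac{N^2}4\Bigl[\frac{(1-r^2)^2}{2-r}+r^3\Bigr]
       =\frac{N^2}8\Bigl[1+\frac{r(1-2r)^2}{2-r}\Bigr]\ge\frac{N^2}8,
$$
a contradiction.

(ii) Let $t=\la x,y\ra$ with a unit vector $y\in V$, and let $\phi$ be the positive multiple of $(1+t)^p$ of unit
norm, where $p$ is a large integer. By \eqref{eq:zonal} and the beta integral,
$$
  \int(1-t)\phi^2dm=\frac N{2p+N},\qquad\|\nabla_0\phi\|_\k^2=\frac{Np^2}{4p+N-2},
$$
and $c=\int\phi\,dm$ satisfies $c^2=O(p^{-N/2})$, which is $o(1/p)$ as $N>4$. The function
$(\phi-c)/\sqrt{1-c^2}$ is admissible and invariant, and $(\phi-c)^2\le\phi^2+c^2$. Hence
$$
  \beta(N)\le\frac1{(1-c^2)^2}\Bigl(\frac N{2p+N}+c^2\Bigr)\frac{Np^2}{4p+N-2}
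  =\frac{N^2}8\Bigl(1-\frac{3N-2}{4p}+o\Bigl(\frac1p\Bigr)\Bigr).
$$

(iii) In the proof of Theorem \ref{thm:inv}, take $\rho=1$, $a_1=\sqrt{N/(N+2)}$ and $a_2=\sqrt{2/(N+2)}$. Then
$L(a)=N+2$ and $2b_1a_1a_2>4N/(N+2)^2$, which gives the upper bound. Now let $N\ge22$. If $\tau\le3/5$, then
$r\CE\ge N-2$ by Lemma \ref{lem:small}. If $\tau\ge3/5$, then \eqref{eq:main0} with $s=0$ gives
$r\CE\ge N^2\tau^2/(4+4\tau)\ge9N^2/160>N$.
\end{proof}

Taking $G$ to be trivial, we obtain the answer for the inequality of \cite{DaiX}.

\begin{cor}
For $\k=0$, the optimal constant in \eqref{eq:Feng} is $\beta(d-1)$. It equals $1/2$, $9/8$ and $2$ for $d=3,4,5$.
It is smaller than $(d-1)^2/8$ for $d\ge6$, and it lies in $[d-3,\,d-3+\frac8{d+1})$ for $d\ge23$.
\end{cor}

\subsection{The optimal constant without invariance}
Let $C^*_{\k,d}$ be the optimal constant in \eqref{eq:Feng}, that is, the infimum of $r\CE$ over all admissible
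functions.

\begin{thm}\label{thm:all}
Let $d\ge3$, and let $G$ be any finite reflection group. Then $C^*_{\k,d}\le(d-1)^2/8$, with equality in each of the
three cases \eqref{eq:range}. Moreover, whenever $N\ge4$,
\begin{equation}\label{eq:all}
   C^*_{\k,d}\ge\min\Bigl\{\frac{(d-1)^2}8,\;\frac{N^2}{28},\;N-2\Bigr\}.
\end{equation}
\end{thm}

\begin{proof}
Write $n=d-1$. The upper bound is in Lemma \ref{lem:test}, and \eqref{eq:all} follows from Lemmas \ref{lem:small}
and \ref{lem:large}.

Let $N>4$. If $n=2$, the minimum in \eqref{eq:all} is $n^2/8=1/2$. If $16\g_\k\ge\max\{7n,(n-4)^2\}$, then
$N\ge15n/8$, so $N^2/28>n^2/8$, and
$$
   N-2-n^2/8=2\g_\k-(n-4)^2/8\ge0 .
$$
So the minimum is again $n^2/8$.

Let $N\le4$. If $n=4$, then $\k=0$ and the preceding corollary applies. Let $n\in\{2,3\}$, and suppose that $f$ is
admissible with $r\CE<n^2/8$. Take $\eta_k=N/\Lambda_k$, so that $\eta>8r/n$ by \eqref{eq:etalow}. We claim that
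\begin{equation}\label{eq:half}
   \CE(f)\ge\tfrac14(n+\eta)^2T+(N-1)\eta .
\end{equation}
If $s(f)\le\g_\k+\eta/2$, this follows from \eqref{eq:main}. Otherwise Lemma \ref{lem:abs} gives
$s(|f|)\le\g_\k-\eta/2$. Then $\CE(|f|)\ge\frac14(n+\eta)^2T$ by \eqref{eq:main0}, and
$\CE(f)-\CE(|f|)\ge(N-1)\eta$ by \eqref{eq:abs}. This proves \eqref{eq:half}.

Now $(n+\eta)^2\ge n^2+16r$ and $(N-1)\eta\ge8r(n-1)/n\ge4r$. By \eqref{eq:half} and \eqref{eq:rT},
$$
  r\CE\ge\Bigl(\frac{n^2}4+4r\Bigr)\Bigl(\frac12-\frac{3r}4\Bigr)+4r^2
      =\frac{n^2}8+\Bigl(2-\frac{3n^2}{16}\Bigr)r+r^2>\frac{n^2}8,
$$
a contradiction.
\end{proof}

For large $N$ the same estimates locate $C^*_{\k,d}$ with no restriction on $\k$.

\begin{cor}\label{cor:asymp}
Let $d\ge3$.
\begin{enumerate}[\rm(i)]
\item If $V\ne\{0\}$ and $N\ge26$, then
$$
   0\le C^*_{\k,d}-\min\Bigl\{\frac{(d-1)^2}8,\,N-2\Bigr\}<\frac8{N+2}.
$$
\item Let $\Lambda^*$ be the infimum of $\CE$ over admissible functions, and let
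$M=\min\{(d-1)^2/8,\Lambda^*\}$. Then $M\le4(N+3)$ and, for every $G$ and $N\ge115$,
$$
    M\bigl(1-2\sqrt M/N\bigr)\le C^*_{\k,d}\le M .
$$
\end{enumerate}
\end{cor}

\begin{proof}
(i) Here $N^2/28\ge N-2$ and $C^*_{\k,d}\le\beta(N)$. Apply Theorems \ref{thm:all} and \ref{thm:beta}(iii).

(ii) If $d\le9$, then $(d-1)^2/8\le N$. If $d\ge10$, the classification of reflection groups \cite{Hum} shows that
$V\ne\{0\}$ or $d_2\le4$, so that $\Lambda^*\le\Lambda_4=4(N+3)$. The upper bound for $C^*_{\k,d}$ follows from
$r\le1$ and Theorem \ref{thm:all}.

For the lower bound put $\tau_0=2\sqrt M/N$. If $\tau\ge3/5$, Lemma \ref{lem:large} gives $r\CE\ge M$, because
$N^2/28\ge4(N+3)$. If $\tau\le\tau_0$, then $r\CE\ge(1-\tau_0)M$. If $\tau_0\le\tau\le3/5$, then \eqref{eq:main0}
and \eqref{eq:quad} give $r\CE\ge N^2\tau^2(1-\tau)/4\ge(1-\tau_0)M$, since $\tau^2(1-\tau)$ increases on $[0,2/3]$.
\end{proof}

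For $d\ge15$, the third condition in \eqref{eq:range} is $16\g_\k\ge(d-5)^2$. This is nearly necessary when
$V\ne\{0\}$: by Theorem \ref{thm:beta}(iii), the equality $C^*_{\k,d}=(d-1)^2/8$ then forces
$16\g_\k>(d-5)^2-64/(d+1)$.

We have not found the exact value of $C^*_{\k,d}$ when $\k\ne0$ and either $d=2$ or \eqref{eq:range} fails. We expect
it to be $(d-1)^2/8$ also in the ranges $d=4$, $\frac12<\g_\k<\frac{21}{16}$ and $d=5$, $0<\g_\k<\frac74$, where we
have proved only the lower bounds \eqref{eq:explicit} and \eqref{eq:all}. The optimal constant for non-invariant
functions with $\CL$ in place of $\CE$ also remains open when $\k\ne0$.

\section{Uncertainty principle on the unit ball}

For $\mu\ge0$, let $dm_\BB$ be the probability measure on the unit ball $\BB^d$ proportional to
$h_\k^2(x)(1-\|x\|^2)^{\mu-1/2}dx$. As in \cite[Section 5]{Xu}, we lift a function $f$ on $\BB^d$ to
$F(x,x_{d+1})=f(x)$ on $\mathbb S^d$. The sphere carries the weight $h_\k^2(x)|x_{d+1}|^{2\mu}$, associated with the
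group $G\times\ZZ_2$, whose normalized measure projects onto $dm_\BB$. It is shown there that
\begin{equation}\label{eq:lift}
   \|\nabla_0F\|^2=\|\nabla f\|^2-\la x,\nabla f\ra^2 .
\end{equation}
We call $f$ admissible if $F$ is. The second factor below is the quantity $|||\nabla f|||^2$ of
\cite[Theorems 5.1 and 5.2]{Xu}.

\begin{thm}
Let $N=d+2\g_\k+2\mu$. The optimal constant in
$$
  \min_{e\in\sph}\int_{\BB^d}(1-\la x,e\ra)f^2dm_\BB
  \int_{\BB^d}\bigl(\|\nabla f\|^2-\la x,\nabla f\ra^2\bigr)dm_\BB\ge C
$$
for admissible $G$-invariant $f$ is $\beta(N)$ if $V\ne\{0\}$, and $2(N+1)$ if $V=\{0\}$. In particular, for the
classical weight $(1-\|x\|^2)^{\mu-1/2}$ the optimal constant over all admissible functions is $\beta(d+2\mu)$, which
equals $(d+2\mu)^2/8$ if and only if $d+2\mu\le4$.
\end{thm}

\begin{proof}
The lifting identifies $G$-invariant functions on $\BB^d$ with $(G\times\ZZ_2)$-invariant functions on
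$\mathbb S^d$, and the fixed space of the latter group is $V\times\{0\}$. By \eqref{eq:lift}, Theorem \ref{thm:inv}
applies with the directions $(e,0)$. If $V=\{0\}$, then $\|x\|^2$ and $x_{d+1}^2$ are independent invariants, so
$d_2=2$. The last statement follows from Theorem \ref{thm:beta} on taking $G$ trivial.
\end{proof}

For Lebesgue measure, $\mu=1/2$, the optimal constant is thus $9/8$ on the disk and $2$ on the three-dimensional
ball. The inequalities on the simplex in \cite[Section 6]{Xu} are not covered by this argument, since their factor
$1-\sqrt{x_i}$ lifts to $1-|x_i|$ rather than to $1-x_i$.

\end{document}
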